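\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\newtheorem{notation}{Notation}[section]
\numberwithin{equation}{section}

\newcommand{\Q}{\mathcal{Q}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\Ai}{\operatorname{Ai}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\title{ODE/IM correspondence at large degree: complete expansions of the spectral determinants and a uniform formula for all their zeros}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider the spectral determinants of the potential $x^{2\alpha}+\ell(\ell+1)x^{-2}-E$. Degano studied their leading behaviour as $\alpha\to+\infty$ in three separate regimes. We prove a single expansion, to all orders, on a region containing all three. We then prove a closed formula for the $k$-th eigenvalue, in terms of a Bessel zero and the phase of the Gamma function, with an error bound valid for every $\alpha>1$, $\ell>-\frac12$ and $k\ge0$. The relative error is $O(\alpha^{-4})$ for fixed $k$ and $\ell$, it is $O(\alpha^{-2})$ uniformly in $k$ for $\ell=O(\alpha)$, and it is $O(\alpha^{-1})$ with no restriction at all. Finally, we show that the Airy regime at the bottom of the spectrum ends at $\ell\asymp\alpha^{3/2}$, where the determinant converges to that of a linear plus exponential potential.
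\end{abstract}

\tableofcontents

\section{Introduction}

The subject of this paper is the anharmonic oscillator
\begin{equation}\label{eqn}
\frac{d^2\psi}{dx^2}=\left(x^{2\alpha}+\frac{\ell(\ell+1)}{x^2}-E\right)\psi
\end{equation}
with degree $\alpha>1$, energy $E$ and angular momentum $\ell$. We put
\[
N:=\alpha+1,\qquad h:=\frac1N,\qquad \nu:=\ell+\frac12,\qquad \mu:=h\nu,
\]
and always assume that $\Re\mu>-1$ and $\nu\notin\mathbb Z_{<0}$.

Two solutions of \eqref{eqn} are singled out by their behaviour at the singular points. The \textit{Frobenius solution} $\chi$ is $x^{\nu+1/2}/\Gamma(1+\mu)$ times a power series in $Ex^2$ and $x^{2N}$ with constant term $1$. \textit{Sibuya's solution} $\psi_0$ satisfies $\psi_0\sim\sqrt{\pi/(2N)}\,x^{-\alpha/2}e^{-x^N/N}$ as $x\to+\infty$. With $\W[f,g]:=fg'-f'g$, the \textit{spectral determinant} is the entire function of $E$
\[
\Q(E;\nu):=\W[\psi_0,\chi].
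\]
The determinants $\Q^{(\alpha)}_\pm(E;\ell)$ of Degano \cite{Deg} are $\Q(E;\pm(\ell+\frac12))$. We normalize the \textit{Stokes multiplier} $\mathcal T$ by Baxter's relation
\begin{equation}\label{TQ}
\mathcal T(E)\Q(E)=e^{i\pi\mu}\Q(e^{2\pi ih}E)+e^{-i\pi\mu}\Q(e^{-2\pi ih}E).
\end{equation}

In \cite{Deg} the limit $\alpha\to+\infty$ of $\Q$ is studied at leading order in three regimes:
\begin{itemize}
\item[1)] $E$ and $\ell$ bounded, where $\Q$ converges to a Bessel function at the rate $\alpha^{-1}\log\alpha$, and each fixed zero converges at the same rate;
\item[2)] $\nu=2pN$ and $E=\nu^2\varepsilon^2$, with $p>0$ and $\varepsilon>1$ in compact sets, where $\Q$ oscillates;
\item[3)] the same scaling with $\varepsilon-1\asymp N^{-2/3}$, where an Airy function appears, with error $\alpha^{-1/3}\log\alpha$.
\end{itemize}
We prove three theorems. The first gives one complete expansion covering 1)--3). The second locates all the zeros, with no compactness assumption. The third describes a further regime, $\ell\asymp\alpha^{3/2}$. They are stated in terms of
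\begin{equation}\label{par}
x_*:=(2N)^{h},\qquad w:=h^2x_*^2E,\qquad \kappa:=\sqrt{\mu^2-w},\qquad a:=2hw,
\end{equation}
and of the function
\begin{equation}\label{deff}
f(y):=\mathcal N\,J_\nu\big(x_*e^{hy}\sqrt E\big),\qquad
\mathcal N:=\frac{\Gamma(1+\nu)}{\Gamma(1+\mu)}\Big(\frac{\sqrt E}{2}\Big)^{-\nu},
\end{equation}
which is entire in $E$. Since $1<x_*<2$, the size of $a$ is $|E|\alpha^{-3}$.

\begin{notation}
Square roots have nonnegative real part, and $\gamma$ is Euler's constant. The constants implied by $\lesssim$, $\asymp$ and $O(\cdot)$ depend only on the data fixed in the statement at hand. The function $\arg\Gamma(1+i\rho)$ is continuous and vanishes at $\rho=0$.
\end{notation}

\begin{theorem}\label{thm1}
Fix $R\ge1$, $0<\sigma<1$ and $n\in\mathbb Z_{\ge0}$. There is $a_0>0$ such that the following holds whenever $\alpha\ge7$, $|\kappa|\le R$ and $|a|\le a_0$.
\begin{itemize}
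\item[i)] If $\Re\kappa\le\sigma$, $\Re\mu\ge-\sigma$ and $|\Im\mu|\le R$, then
\begin{multline}\label{main}
\Big|\Q-\sum_{r+s\le n}a^rh^s\big(A_{rs}(\kappa)f(0)+B_{rs}(\kappa)f'(0)\big)\Big|\\
\lesssim|a|(|a|+h)^n\big(|f(0)|+|f'(0)|\big).
\end{multline}
The coefficients, given in \eqref{coeff}, are even holomorphic functions of $\kappa$ alone in the strip $|\Re\kappa|<1$. They vanish for $r=0<s$, and
\[
A_{00}=\frac{\Gamma(1+\kappa)+\Gamma(1-\kappa)}2,\qquad
B_{00}=\frac{\Gamma(1+\kappa)-\Gamma(1-\kappa)}{2\kappa}.
\]
\item[ii)] If $\mu\ge0$ and $\Re\kappa\ge\frac12$, then $\Q=\Gamma(1+\kappa)f(0)\,(1+O(a))$.
\item[iii)] $\mathcal T=2\cos(\pi\kappa)+O(a)$.
\end{itemize}
\end{theorem}
\noindent
This is proved in Section \ref{sec3}. The error factor in \eqref{main} is $O(\alpha^{-n-3})$ in regime 1), for both $\Q_+$ and $\Q_-$, and $O(\alpha^{-n-1})$ in regimes 2) and 3). For any fixed $C$ and large $\alpha$, points i) and ii) together cover the whole complex disc $|E|\le C\alpha^2$ and all $0\le\nu\le C\alpha$, so they include the transitions between the regimes.

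The leading term in regimes 2) and 3) is as follows. Put $\Phi(z):=\sqrt{z^2-1}-\arctan\sqrt{z^2-1}$.

\begin{corollary}\label{cor1}
Let $\nu=2pN$ and $E=\nu^2\varepsilon^2$, with $p$ in a compact subset of $\mathbb R_{>0}$, and let $\alpha\to+\infty$.
\begin{itemize}
\item[i)] For $\varepsilon$ in a compact subset of $\mathbb R_{>1}$, with $z:=x_*\varepsilon$ and $\varrho:=2p\sqrt{z^2-1}$,
\[
\Q=\frac{2\,|\Gamma(1+i\varrho)|\left(\frac{2}{e\varepsilon}\right)^{\nu}}{\Gamma(1+2p)(z^2-1)^{1/4}}
\Big[\cos\Big(\nu\Phi(z)+\arg\Gamma(1+i\varrho)-\frac\pi4\Big)+O(\alpha^{-1})\Big].
\]
\item[ii)] If $x_*e^{-\gamma h}\varepsilon=1+\eta N^{-2/3}$, with $\eta$ in a compact subset of $\mathbb C$, then
\[
\Q=\frac{2\sqrt\pi\,(pN)^{1/6}}{\Gamma(1+2p)}\Big(\frac{2}{e\varepsilon}\Big)^{\nu}\Big[\Ai(-2p^{2/3}\eta)+O(\alpha^{-2/3})\Big].
\]
\end{itemize}
\end{corollary}

For $\nu>0$ the zeros of $\Q$ are simple and positive, being the eigenvalues of a self-adjoint problem. We call them $E_0<E_1<\cdots$, and we call $j_{\nu,0}<j_{\nu,1}<\cdots$ the positive zeros of $J_\nu$.

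\begin{theorem}\label{thm2}
There is an absolute constant $C$ with the following property. For any $\alpha>1$, $\ell>-\frac12$ and $k\in\mathbb Z_{\ge0}$, put $j:=j_{\nu,k}$ and
\[
\rho:=\frac1N\sqrt{j^2-\nu^2+\frac{\nu^2}{\alpha}},\qquad
\widehat E_k:=\frac{j^2}{(2N)^{2/N}}\exp\left(-\frac2N\,\frac{\arg\Gamma(1+i\rho)}{\rho}\right).
\]
Then
\begin{equation}\label{zeros}
\left|\log\frac{E_k}{\widehat E_k}\right|\le\frac{C\,j^2}{N^4(1+\rho^2)}
\le C\min\left\{\frac{j^2}{N^4},\ \frac1{N^2}+\frac{\nu^2}{N^4},\ \frac1N\right\}.
\end{equation}
\end{theorem}
\noindent
This is proved in Section \ref{sec4}. It gives, in particular, the exact range of validity of the Bessel and Airy laws for the zeros found in \cite{Deg}.

\begin{corollary}\label{cor2}
Let $\alpha\to+\infty$.
\begin{itemize}
\item[i)] For fixed $k$ and $\ell$,
\[
E_k=j^2\Big(\frac{e^\gamma}{2N}\Big)^{2/N}\Big(1-\frac{2\zeta(3)}3\,\frac{j^2-\nu^2}{N^3}+O(N^{-4})\Big).
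\]
\item[ii)] If $k$ and $\ell$ vary with $\alpha$ in any way, then $E_k/j_{\nu,k}^2\to1$ if and only if $\log j_{\nu,k}=o(\alpha)$.
\item[iii)] Fix $k$, let $\nu\to+\infty$, and let $-\mathsf a_0>-\mathsf a_1>\cdots$ be the zeros of $\Ai$. Then $\nu^{2/3}(\sqrt{E_k}/\nu-1)\to2^{-1/3}\mathsf a_k$ if and only if $\nu=o\big((\alpha/\log\alpha)^{3/2}\big)$.
\item[iv)] With $\nu$, $p$ and $\varepsilon$ as in Corollary \ref{cor1} i),
\[
\#\{k:E_k\le\nu^2\varepsilon^2\}=\frac{2p}\pi\Big(N\Phi(\varepsilon)+\sqrt{\varepsilon^2-1}\,\log N\Big)+O(1).
\]
\end{itemize}
\end{corollary}

For bounded $\kappa$, the condition $|a|\le a_0$ of Theorem \ref{thm1} fails only when $\nu$ reaches the order $\alpha^{3/2}$. At that scale the limit changes.

\begin{theorem}\label{thm3}
Let $\alpha\to+\infty$ with $\nu>0$ and $2\nu^2/N^3\to b\in\mathbb R_{>0}$, and put $E=x_*^{-2}(\nu^2+N^2z)$. Then, locally uniformly for $z\in\mathbb C$,
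\[
\Big(\frac\nu2\Big)^{1/3}\frac{\Q}{\mathcal N}\longrightarrow
\mathcal D_b(z):=\int_{\mathbb R}4e^{2y}\phi_b(y)\Ai\big(-b^{1/3}y-b^{-2/3}z\big)\,dy,
\]
where $\phi_b''=(4e^{2y}-by-z)\phi_b$ and $\phi_b\sim\frac{\sqrt\pi}2e^{-y/2-2e^y}$ as $y\to+\infty$. The zeros of $\mathcal D_b$ are the eigenvalues of $-\frac{d^2}{dy^2}+4e^{2y}-by$ in $L^2(\mathbb R)$.
\end{theorem}
\noindent
This is proved in Section \ref{sec5}.

\subsection{Organization of the paper}
Section \ref{sec2} rewrites the problem in a logarithmic variable and discusses earlier work. Section \ref{sec3} treats the two singular points in turn and proves Theorem \ref{thm1}. Section \ref{sec4} follows an eigenvalue as $\alpha$ varies and proves Theorem \ref{thm2}; the key step is Proposition \ref{prop-m}. Section \ref{sec5} proves Theorem \ref{thm3}. The corollaries are derived in Appendix \ref{appA}, and Appendix \ref{appB} lists the classical formulas we use.

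\section{Review of the spectral determinants and of earlier results}\label{sec2}

The substitution $x=x_*e^{hy}$, $\psi=x^{1/2}u$ turns \eqref{eqn} into
\begin{equation}\label{eqy}
u''=(4e^{2y}+q)u,\qquad q(y):=\mu^2-we^{2hy}=\kappa^2-v(y),
\end{equation}
where $v(y):=a(e^{2hy}-1)/(2h)$. Write $\psi_0=hx^{1/2}\phi$ and $\chi=x^{1/2}\tilde\chi$. Then $\Q=\W[\phi,\tilde\chi]$, the Wronskian being now taken in $y$.

As $\Re y\to+\infty$ in closed substrips of $|\Im y|<\frac{3\pi}2$, we have $\phi\sim\frac{\sqrt\pi}2e^{-y/2-2e^y}$ (see \cite{DT,Deg}). Hence
\begin{equation}\label{stokes}
\phi(y-i\pi;we^{2\pi ih})+\phi(y+i\pi;we^{-2\pi ih})=\mathcal T\,\phi(y;w).
\end{equation}
Indeed, both terms on the left solve \eqref{eqy} and their dominant parts cancel. Taking the Wronskian with $\tilde\chi$ shows that the factor on the right is the one in \eqref{TQ}.

The Frobenius series is
\[
\tilde\chi=\frac{x_*^\nu e^{\mu y}}{\Gamma(1+\mu)}\sum_{r,s\ge0}c_{rs}w^re^{2(hr+s)y},
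\]
with $c_{00}=1$ and $4(hr+s)(hr+s+\mu)c_{rs}=4c_{r,s-1}-c_{r-1,s}$. For $(r,s)\ne(0,0)$ the factor on the left is nonzero and grows quadratically in $r+s$, so the series converges everywhere. The terms with $s=0$ add up to the function \eqref{deff}, which solves $f''=qf$.

The next formula is the analogue of the integral representation of the Jost function in scattering theory.

\begin{lemma}\label{jost}
$\displaystyle\Q=\lim_{y\to-\infty}\W[\phi,f]=\int_{\mathbb R}4e^{2y}\phi(y)f(y)\,dy$.
\end{lemma}
\begin{proof}
As $y\to-\infty$, the function $\tilde\chi-f$ and its derivative are $O(e^{(2+\Re\mu)y})$. The potential tends to $\mu^2$, so $\phi$ and $\phi'$ are $O(e^{c|y|})$ for every $c>|\Re\mu|$. Since $\Re\mu>-1$, the first equality follows. For the second, note that $\W[\phi,f]'=-4e^{2y}\phi f$ and that $\W[\phi,f]\to0$ at $+\infty$.
\end{proof}

Dorey and Tateo \cite{DT} and Bazhanov, Lukyanov and Zamolodchikov \cite{BLZ01} identified $\Q$ and $\mathcal T$, up to normalization, with the ground state eigenvalues of the $Q$- and $T$-operators of quantum KdV at momentum $p=\mu/2$. Large $\alpha$ is the classical limit of that model. The function $2\cos\pi\kappa$ of Theorem \ref{thm1} is the Hill discriminant of a constant potential, as the construction in \cite{BLZ96} leads one to expect.

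The rigid well limit was predicted in \cite{BLZ01} and proved in \cite{Deg}, which is the work closest to ours. We take from it the plan of comparing $\psi_0$ with a modified Bessel function and $\chi$ with a Bessel function. Here the order $\kappa$ of the former depends on the energy, and the comparison is centred at $x_*$ instead of $1$.

Without the centrifugal term, Boettcher and Bender \cite{BB} expanded individual eigenvalues at large degree by formal matching, and Voros \cite{Vor} examined the limit of the determinants. An exponential limit potential and the condition $\cos\pi\kappa=0$ appear in the formal treatment of the lateral problem in \cite{BBJS}. For fixed $\alpha$, the Bohr--Sommerfeld rule at large $E$ or $\ell$ is proved in \cite{DM}. Approximate formulas for power-law spectra are studied in \cite{HK,dVT}. We know of no earlier error bound of the type \eqref{zeros}, uniform in $\alpha$, $\ell$ and $k$.

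The ingredients of Section \ref{sec4} are classical: the Hellmann--Feynman formula, the hypervirial recursion for moments (see for instance \cite{Suk}), and the log-convexity argument of the Bohr--Mollerup theorem. The phase $\arg\Gamma(1+i\rho)$ is the familiar reflection phase of an exponential wall, which is studied by the moment bootstrap in \cite{BH}.

\begin{remark}
Our results correct some statements in the arXiv version of \cite{Deg}; we have not compared it with the journal version.
\begin{itemize}
\item[i)] The leading terms in its Theorems 1.2 i) and 1.3 i) lack the factor $(2/e)^\nu$.
\item[ii)] In its Theorem 1.2 i) the error bound exceeds the amplitude of the cosine by a factor $\log\alpha$, so the phase is not determined. By Corollary \ref{cor1}, the true phase is larger than the one displayed there by $2p\sqrt{\varepsilon^2-1}\log N+O(1)$.
\item[iii)] The limiting density in its Theorem 1.2 ii) is correct, but by Corollary \ref{cor2} iv) it is approached at the rate $\alpha^{-1}\log\alpha$, not $\alpha^{-1}$.
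\item[iv)] Its Proposition 4.3 gives the Stokes multiplier a limit independent of $(\varepsilon,p)$. This should be replaced by Theorem \ref{thm1} iii). Note that \eqref{TQ} already forces $\mathcal T(0)=2\cos2\pi p$.
\end{itemize}
\end{remark}

\section{Large degree limit of the spectral determinants}\label{sec3}

Unless stated otherwise, in this section $h\le\frac18$ and $|\kappa|,|a|\le R$.

\subsection{Local theory at the irregular singularity and the Stokes multiplier}\label{sec31}

Put $K(y):=K_\kappa(2e^y)$, $I(y):=I_\kappa(2e^y)$ and $\omega(y):=e^{-y/2-2e^y}$. Since $\W[K,I]=1$, the function
\[
(\mathcal GS)(y):=\int_y^\infty\big[I(y)K(t)-K(y)I(t)\big]S(t)\,dt
\]
solves $u''=(4e^{2y}+\kappa^2)u-S$. By \eqref{Kbounds},
\begin{equation}\label{Gbound}
|\mathcal GS(y)|+e^{-y}|(\mathcal GS)'(y)|\lesssim\omega(y)\int_y^\infty e^{-t}\frac{|S(t)|}{\omega(t)}\,dt,\qquad y\ge0.
\end{equation}

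\begin{lemma}\label{right}
We have $\phi=K+\mathcal G(v\phi)$, and $|\phi-K|+e^{-y}|\phi'-K'|\lesssim|a|\,\omega$ for $y\ge0$.
\end{lemma}
\begin{proof}
For $t\ge0$ we have $|v(t)|\le|a|te^{2ht}$. By \eqref{Gbound}, the $l$-th term of the Neumann series is at most $(C|a|)^l\omega/l!$, and so is $e^{-y}$ times its derivative. The sum solves \eqref{eqy} and is asymptotic to $K$ at $+\infty$, so it equals $\phi$.
\end{proof}

The same series converges locally uniformly in the parameters for all $h<\frac12$. In particular $\phi$ and $\Q$ depend continuously on $\alpha>1$.

\begin{proof}[Proof of Theorem \ref{thm1} iii)]
Replacing $w$ by $we^{\pm2\pi ih}$ preserves $|a|$ and changes $\kappa^2$ by $O(a)$. Recall that $K_\kappa$ is entire in $\kappa^2$. By Lemma \ref{right}, the functions $\phi(\cdot\,;w)$ and $\phi(\cdot\,;we^{\pm2\pi ih})$ have the same Cauchy data at $0$ as $K$, up to $O(a)$. Their potentials equal $4e^{2y}+\kappa^2+O(a)$ on the complex disc $|y|\le4$. So on this disc all three equal $K+O(a)$, and their derivatives equal $K'+O(a)$.

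Take the Wronskian of \eqref{stokes} with $I$ at $y=0$ and use \eqref{Kint}. This gives $2\cos\pi\kappa+O(a)=\mathcal T(1+O(a))$.
\end{proof}

\subsection{Local theory at the regular singularity}

On $y\le0$ the function $q$ runs along the segment from $\mu^2$ to $\kappa^2$, and $|q'|\le|a|$. Where $\Re\sqrt q$ is large, $\phi$ may grow quickly towards $-\infty$. The next two lemmas show that the decay of $f$ compensates for this.

\begin{lemma}\label{riccati}
Let $y_1\le0$ and $\tau>0$. Suppose that $\Re\mu>0$, that $\Re\sqrt q\ge\tau$ on $(-\infty,y_1]$, and that $|a|\le\tau^3$. Then on this half line $f$ has no zeros, and
\[
\big|f'/f-\sqrt q\big|\le\frac{|a|}{2\tau^2},\qquad \Re(f'/f)>0 .
\]
\end{lemma}
\begin{proof}
The function $D:=f'/f-\sqrt q$ is defined near $-\infty$, tends to $0$ there, and satisfies $D'=-2\sqrt q\,D-D^2-q'/(2\sqrt q)$. As long as $|D|\le\tau$, we have $|D|'\le-\tau|D|+|a|/(2\tau)$, and hence $|D|\le|a|/(2\tau^2)\le\tau/2$. By continuity this bound persists up to $y_1$.
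\end{proof}

\begin{lemma}\label{system}
Let $y_1\le0$. Suppose that on $(-\infty,y_1]$
\[
Z'=2\beta Z-W+S,\qquad W'=-4e^{2y}Z,
\]
with $\Re\beta\ge-\frac14$ and $|S(y)|\le S_0e^{y_1-y}$. Then, with an absolute constant,
\[
|W(y)|+e^{y-y_1}|Z(y)|\lesssim|Z(y_1)|+|W(y_1)|+S_0 .
\]
\end{lemma}
\begin{proof}
Solving the first equation backwards from $y_1$ gives
\begin{align*}
|Z(y)|&\le e^{(y_1-y)/2}|Z(y_1)|+\int_y^{y_1}e^{(t-y)/2}(|W|+|S|)\,dt\\
&\le2e^{y_1-y}\Big(|Z(y_1)|+S_0+\sup_{[y,y_1]}|W|\Big).
\end{align*}
Insert this in the second equation and apply Gronwall's inequality, using $\int_{-\infty}^{y_1}e^{2t}e^{y_1-t}dt\le1$.
\end{proof}

Note that $Z=\phi f$ and $W=\W[\phi,f]$ solve this system with $\beta=f'/f$ and $S=0$.

For the rest of this subsection we assume the hypotheses of Theorem \ref{thm1} i), with $a_0$ small, and we fix $\sigma<\sigma_1<\sigma_2<1$. The set
\[
\{q:\Re\sqrt q\le\sigma_1\}=\{q:|q|+\Re q\le2\sigma_1^2\}
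\]
is convex. So the points $y\le0$ at which $q(y)$ belongs to it form an interval with endpoints $y_1\ge-\infty$ and $0$. Since $|q|+\Re q\le2\sigma^2+2|ay|$,
\begin{equation}\label{y1}
|y_1|\ge(\sigma_1^2-\sigma^2)/|a| .
\end{equation}

\begin{lemma}\label{propagator}
Between any two points $y,t$ of this interval, the transfer matrices of $u''=qu$ and of \eqref{eqy} have norm $\lesssim e^{\sigma_2|y-t|}$.
\end{lemma}
\begin{proof}
On the interval $\Re q\ge-R^2$, so $|q|\le R^2+2$. If $q$ is frozen at one of its values, the transfer matrix over a length $T$ has norm at most $C(1+T)e^{\sigma_1T}$. Fix $T$ so that this is at most $\frac12e^{\sigma_2T}$. Since $|q'|\le a_0$, for small $a_0$ the transfer matrix of $u''=qu$ over any subinterval of length $T$ has norm at most $e^{\sigma_2T}$. Multiplying these bounds gives the first claim. The second follows from Gronwall's inequality, because $4e^{2y}$ is integrable on $y\le0$.
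\end{proof}

Let $g^0$ and $g^1$ solve $u''=qu$ with Cauchy data $(1,0)$ and $(0,1)$ at $y=0$, so that $f=f(0)g^0+f'(0)g^1$. Put
\[
(\mathcal G_0S)(y):=-\int_0^y\frac{\sinh\kappa(y-t)}{\kappa}S(t)\,dt .
\]
Each $u\in\{\phi,g^0,g^1\}$ satisfies $u=u_{00}+\mathcal K(vu)$, where $(u_{00},\mathcal K)$ is, respectively,
\[
(K,\mathcal G),\qquad(\cosh\kappa y,\mathcal G_0),\qquad(\kappa^{-1}\sinh\kappa y,\mathcal G_0).
\]
We have $v=a\sum_{l\ge0}h^lv_l$ with $v_l:=2^ly^{l+1}/(l+1)!$. Accordingly, we define
\[
u_{0s}:=0\quad(s\ge1),\qquad u_{rs}:=\sum_{l=0}^s\mathcal K(v_l\,u_{r-1,s-l})\quad(r\ge1).
\]
These functions depend only on $y$ and, holomorphically, on $\kappa^2$.

Define a weight $\omega_u$ as follows. For $y<0$ it is $e^{\sigma_2|y|}$. For $y\ge0$ it is $\omega$ if $u=\phi$, and $\exp(Ce^{y/2})$ with a large constant $C$ otherwise.

\begin{proposition}\label{expansion}
Put $\epsilon:=|a|(|a|+h)^n$. For $u\in\{\phi,g^0,g^1\}$ we have $|u_{rs}|\lesssim\omega_u$ on $\mathbb R$, and
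\[
\Big|u-\sum_{r+s\le n}a^rh^su_{rs}\Big|\lesssim\epsilon\,\omega_u\qquad\text{for }y>y_1 .
\]
\end{proposition}
\begin{proof}
On $y\ge0$, induction on $r$ gives $|\phi_{rs}|\lesssim\omega$ by \eqref{Gbound}, and $|g^0_{rs}|,|g^1_{rs}|\lesssim e^y$. All the Cauchy data at $0$ are bounded. On $y\le0$, the equations with potentials $\kappa^2$ and $4e^{2y}+\kappa^2$ have transfer matrices $O(e^{\sigma'|y-t|})$ for every $\sigma'>\sigma$. By induction, $u_{rs}=O(e^{\sigma'|y|})$ there for every $\sigma'>\sigma$. This proves the first claim.

The difference $D$ in the second claim satisfies $D=\mathcal K(vD+S)$, where
\[
S:=\sum_{r+s\le n}a^rh^su_{rs}\Big(v-a\sum_{l<n-r-s}h^lv_l\Big).
\]
By Taylor's formula,
\[
|S|\lesssim\epsilon\,(1+|y|)^{n+1}\max(1,e^{y/4})\max_{r+s\le n}|u_{rs}| .
\]

Consider first $y\ge0$. For $u=\phi$, inequality \eqref{Gbound} and Gronwall's inequality give $|D|+e^{-y}|D'|\lesssim\epsilon\,\omega$. For $u=g^0,g^1$ we have $D''=qD-S$ with zero Cauchy data and $|q|\lesssim e^{y/2}$, so $|D|\lesssim\epsilon\exp(Ce^{y/2})$.

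On $(y_1,0]$, the function $D$ solves the differential equation of $u$ with a source $O(\epsilon e^{\sigma_1|y|})$ and with Cauchy data $O(\epsilon)$ at $0$. Variation of constants and Lemma \ref{propagator} give $|D|\lesssim\epsilon e^{\sigma_2|y|}$.
\end{proof}

\subsection{The spectral determinant and proof of Theorem \ref{thm1}}

\begin{proof}[Proof of point i)]
We split the integral of Lemma \ref{jost} at $y_1$ and write $\|f\|:=|f(0)|+|f'(0)|$.

Suppose $y_1>-\infty$. Then $\Re\sqrt q\ge\sigma_1$ on $(-\infty,y_1]$. Thus $|\Re\mu|\ge\sigma_1$, and since $\Re\mu\ge-\sigma$ we get $\Re\mu>0$. Lemmas \ref{riccati}, \ref{system} and \ref{propagator} give
\[
\int_{-\infty}^{y_1}4e^{2y}|\phi f|\,dy\lesssim e^{2y_1}\big(|\phi f|+|\W[\phi,f]|\big)(y_1)\lesssim e^{-2(1-\sigma_2)|y_1|}\|f\| .
\]
By \eqref{y1}, this is $O(\epsilon\|f\|)$.

On $(y_1,\infty)$ we write $f=f(0)g^0+f'(0)g^1$ and insert the expansions of Proposition \ref{expansion}. The function $e^{2y}\omega_\phi\,\omega_{g^0}$ is integrable on $\mathbb R$, so the remainders contribute $O(\epsilon\|f\|)$. So do the products of total degree greater than $n$ in $(a,h)$, since each contains a factor $a$. By \eqref{y1}, the other integrals extend to $\mathbb R$ at the same cost. This proves \eqref{main} with
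\begin{equation}\label{coeff}
A_{rs}=\sum_{r'\le r,\ s'\le s}\int_{\mathbb R}4e^{2y}\phi_{r's'}\,g^0_{r-r',s-s'}\,dy,
\end{equation}
and with $B_{rs}$ given by the same formula with $g^1$ in place of $g^0$. These integrals converge locally uniformly in $|\Re\kappa|<1$, and \eqref{Kint} gives $A_{00}$ and $B_{00}$.
\end{proof}

\begin{proof}[Proof of point ii)]
We first claim that, on $y\le0$, $f$ has no zeros and $\beta:=f'/f$ satisfies
\begin{equation}\label{beta}
|\beta-\sqrt q|\lesssim|a| .
\end{equation}

Let $\mu\ge\frac14$ and put $\vartheta:=\arg\kappa$, so that $\cos\vartheta\ge1/(2R)$. On the segment from $\mu^2$ to $\kappa^2$ we have $|\arg q|\le2|\vartheta|$ and $\Re(e^{-i\vartheta}q)\ge\frac1{16}\cos\vartheta$. Hence $\Re\sqrt q\ge\frac14(\cos\vartheta)^{3/2}$, and Lemma \ref{riccati} applies.

Let $0\le\mu\le\frac14$. The two factors of $-w=(\kappa-\mu)(\kappa+\mu)$ lie in a fixed compact subset of the open right half plane. So $h\lesssim|a|$, and $\vartheta':=\arg(-w)$ stays away from $\pm\pi$. With $X:=-N^2we^{2hy}$, the product \eqref{product} shows that $f\neq0$ and
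\[
\beta=\mu+2h\sum_k\frac{X}{j_{\nu,k}^2+X},\qquad
\beta'=4h^2\sum_k\frac{X}{j_{\nu,k}^2+X}\cdot\frac{j_{\nu,k}^2}{j_{\nu,k}^2+X}.
\]
The last factor is bounded. The numbers $\mu$, $\sqrt q$ and $X/(j_{\nu,k}^2+X)$ all lie in the sector between the arguments $0$ and $\vartheta'$. In this sector the modulus of a sum is comparable to the sum of the moduli, so $|\beta'|\lesssim h|\beta+\sqrt q|$. Since $\beta'=q-\beta^2$, the claim follows.

By \eqref{beta}, we have $\Re\beta\ge-\frac14$ and $|\beta-\kappa|\lesssim|a|(1+|y|)$. Now compare the pairs
\[
(Z,W):=\frac{(\phi f,\ \W[\phi,f])}{f(0)},\qquad(Z_0,W_0):=(Ke^{\kappa y},\ \W[K,e^{\kappa y}]).
\]
By Lemma \ref{right} they differ by $O(a)$ at $y=0$. Their difference solves the system of Lemma \ref{system} with $S=2(\beta-\kappa)Z_0$, and $Z_0$ is bounded on $y\le0$ by \eqref{Ksmall}. Hence $W-W_0=O(a)$. As $y\to-\infty$, we have $W\to\Q/f(0)$ by Lemma \ref{jost} and $W_0\to\Gamma(1+\kappa)$ by \eqref{Kint}. Since $|\Gamma(1+\kappa)|\asymp1$, the proof is complete.
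\end{proof}

\section{The zeros for arbitrary degree, energy and angular momentum}\label{sec4}

In this section $0<h<\frac12$, $\nu>0$ and $E=E_k$. \emph{All implied constants are absolute.}

\subsection{Moments of an eigenfunction}

Let $u$ be a real eigenfunction, so that $u''=Vu$ with $V:=4e^{2y}+\mu^2-we^{2hy}$. For $t\ge0$ put
\[
M(t):=\int_{\mathbb R}e^{2ty}u^2\,dy,\qquad m:=\frac{M'}{M}.
\]
By H\"older's inequality $M$ is log-convex, so $m$ is increasing. We shall see that $m(1)$ determines the derivative of $E_k$ with respect to $\alpha$. To compute it, define
\begin{gather*}
F(t):=\log\frac{M(t+1)}{M(t)}=\int_t^{t+1}m,\qquad
\Omega(t):=w\frac{M(t+h)}{M(t)}=w\exp\int_t^{t+h}m,\\
U(t):=\Big(1+\frac h{2t}\Big)\Omega(t)-\mu^2 .
\end{gather*}

\begin{lemma}\label{recursion}
We have $4M(1)=hwM(h)$ and, for $t>0$,
\begin{equation}\label{rec}
e^{F(t)}=\frac{t}{4t+2}\big(t^2+U(t)\big),\qquad \Omega(t)-\mu^2\ge h\Omega(t).
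\end{equation}
\end{lemma}
\begin{proof}
Multiply $(u^2)'''=4V(u^2)'+2V'u^2$ by $e^{2ty}$ and integrate by parts. There are no boundary terms, since $u$ decays like $e^{\mu y}$ at $-\infty$. For $t\ge0$ we get
\[
(4t+2)M(t+1)=t(t^2-\mu^2)M(t)+w\Big(t+\frac h2\Big)M(t+h),
\]
which contains both identities.

Next, $\int Vu^2=-\int u'^2\le0$. Together with $4M(1)=hwM(h)$, this gives $(1-h)\Omega(0)\ge\mu^2$. The inequality in \eqref{rec} follows because $\Omega$ is increasing.
\end{proof}

We set
\begin{equation}\label{Pdelta}
P:=\Omega(1)-\mu^2\ge h\Omega(1),\qquad \delta:=\frac{h\Omega(1)}{1+P}\le1 .
\end{equation}
We shall twice use Bernoulli's inequality in the form $Z^h\le1+2h\sqrt Z$, for $Z>0$.

\begin{lemma}\label{apriori}
We have
\begin{align}
m(t)&=\log(t^2+P)+O(1),&&t\ge\tfrac34,\label{mrough}\\
0\le m'(t)&\lesssim m(t+\tfrac14)-m(t-\tfrac14),&&t\ge1.\label{variance}
\end{align}
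\end{lemma}
\begin{proof}
The potential $V$ is negative somewhere; let $y_+$ be its largest zero. Put $P_*:=4e^{2y_+}$ and $\Omega_*:=w(P_*/4)^h=P_*+\mu^2$. The inequality $V'(y_+)\ge0$ reads $h\Omega_*\le P_*$.

\textit{Upper bound.} Let $t\ge1$ and $X:=4e^{F(t)}$. Since $m$ is increasing,
\[
\Omega(t)\le we^{hF(t)}=\Omega_*(X/P_*)^h\le\Omega_*+2\sqrt{XP_*}.
\]
By \eqref{rec}, $X\le t^2+U(t)\le t^2+\frac32P_*+\frac52\sqrt{XP_*}$. Hence $X\lesssim t^2+P_*$, and $m(t)\le F(t)\le\log(t^2+P_*)+O(1)$.

\textit{Lower bound.} Choose an absolute $C_0\ge1$ such that $\Lambda:=\log(C_0(1+P_*))\ge m(2)$. Then $\tilde m:=\Lambda-m$ is nonnegative and decreasing on $[0,2]$, and $we^{h\Lambda}\ge\Omega_*$. Put $\delta_*:=h\Omega_*/(1+P_*)\le1$. Lemma \ref{recursion} gives $\int_h^1m=\log(hw/4)$, so
\begin{equation}\label{first}
\tfrac18\tilde m(\tfrac58)\le\int_h^1\tilde m=\Lambda-\log\frac{hwe^{h\Lambda}}4\le\log\frac{4C_0}{\delta_*}.
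\end{equation}

We claim that $\tilde m(\frac34)\lesssim1$. If $\delta_*\log(4C_0/\delta_*)>\frac1{64}$, then $\delta_*\gtrsim1$ and \eqref{first} suffices. Otherwise, $\Omega(\frac58)\ge\Omega_*e^{-h\tilde m(5/8)}\ge\Omega_*-h\Omega_*\tilde m(\frac58)$, and \eqref{first} gives
\[
(\tfrac58)^2+U(\tfrac58)\ge\tfrac{25}{64}+P_*-\tfrac18(1+P_*)\ge\tfrac14(1+P_*).
\]
By \eqref{rec}, it follows that $\frac18\tilde m(\frac34)\le\int_{5/8}^{13/8}\tilde m=\Lambda-F(\frac58)\lesssim1$, as claimed.

Thus $m(t)\ge\log(1+P_*)-O(1)$ for $t\ge\frac34$. For $t\ge2$ we also have $m(t)\ge F(t-1)\ge\log((t-1)^2/6)$. This proves \eqref{mrough} with $P_*$ in place of $P$. In particular $e^{F(1)}\asymp1+P_*$. But $6e^{F(1)}=1+P+\frac h2\Omega(1)\asymp1+P$, so \eqref{mrough} holds as stated.

\textit{The derivative.} Let $Y$ and $Y'$ be independent random variables with density $e^{2ty}u^2/M(t)$. Then $m'(t)=2\,\mathbb E(Y-Y')^2$, so
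\[
1+\frac{m'(t)}{16}\le\mathbb E\cosh\frac{Y-Y'}2=\frac{M(t+\frac14)M(t-\frac14)}{M(t)^2}\le\exp\frac{m(t+\frac14)-m(t-\frac14)}4 .
\]
The exponent is bounded by \eqref{mrough}, and \eqref{variance} follows.
\end{proof}

Define, for $P\ge0$,
\[
\Psi(P):=\Re\frac{\Gamma'}{\Gamma}(1+i\sqrt P)=\lim_{n\to\infty}\Big(\log n-\sum_{t=1}^n\frac t{t^2+P}\Big).
\]

\begin{proposition}\label{prop-m}
$m(1)+2=2\Psi(P)+O(\delta)$.
\end{proposition}
\begin{proof}
For $t\ge1$ put $L(t):=(t^2+P)/(1+P)$ and $\Delta(t):=m(t+\frac34)-m(t-\frac14)$. By \eqref{mrough},
\[
1\le\Omega(t)/\Omega(1)\le(CL)^h\le1+2h\sqrt{CL}.
\]
By \eqref{variance}, $0\le\Omega'(t)/\Omega(t)=m(t+h)-m(t)\lesssim h\Delta(t)$. Consequently
\begin{equation}\label{U}
0\le U(t)-P\lesssim\delta(1+P)\sqrt L,\qquad|U'(t)|\lesssim\delta(1+P)\sqrt L\,\big(\Delta(t)+t^{-2}\big).
\end{equation}
Take the logarithmic derivative of the identity in \eqref{rec} and use \eqref{U}:
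\begin{gather*}
m(t+1)-m(t)=\frac1t-\frac1{t+\frac12}+\frac{2t}{t^2+P}+r(t),\\
|r(t)|\lesssim\frac{\delta}{\sqrt{L(t)}}\Big(\Delta(t)+\frac1{t^2}+\frac t{t^2+P}\Big).
\end{gather*}

We claim that $\sum_{t=1}^\infty|r(t)|\lesssim\delta$. By \eqref{mrough}, $L(t)\asymp e^{m(s)-m(3/4)}$ for $s\in[t-\frac14,t+\frac34]$. Hence
\[
\sum_{t=1}^\infty\frac{\Delta(t)}{\sqrt{L(t)}}\lesssim\int_{3/4}^\infty e^{-(m(s)-m(3/4))/2}\,m'(s)\,ds=2 .
\]
The other two terms contribute at most $\sum t^{-2}+\sqrt{1+P}\sum t(t^2+P)^{-3/2}\lesssim1$. This proves the claim.

For fixed parameters and $n\to\infty$, \eqref{U} gives $U(n)=O(n)$. Since $F(n)\le m(n+1)\le F(n+1)$, we get $m(n+1)=2\log n-2\log2+o(1)$. Now sum the formula for $m(t+1)-m(t)$ over $t=1,\dots,n$, let $n\to\infty$, and use $\sum_{t\ge1}(\frac1t-\frac1{t+1/2})=2-2\log2$.
\end{proof}

\subsection{Variation of the degree and proof of Theorem \ref{thm2}}

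Keep $\nu$ and $k$ fixed, and put $\lambda:=x_*^2E_k=N^2w$ and $\theta(h):=\log(\lambda/j^2)$.

\begin{lemma}\label{HF}
The function $\theta$ is $C^1$ on $(0,\frac12)$, with $\theta(0^+)=0$ and $\theta'=-2-m(1)$.
\end{lemma}
\begin{proof}
As $h\to0$, Theorem \ref{thm1} i) gives $\Q\to\Gamma(1+\nu)(\sqrt E/2)^{-\nu}J_\nu(\sqrt E)$ locally uniformly. The zeros of $\Q$ are positive and simple, and $\Q$ is continuous in $h$. By Hurwitz's theorem, $\theta$ is continuous and $\theta(0^+)=0$.

In the variable $s=hy$ the equation is $u_{ss}=(\nu^2+4N^2e^{2Ns}-\lambda e^{2s})u$. Take $u=\phi$. It is a multiple of $\tilde\chi$, so by Sections \ref{sec2} and \ref{sec31} it depends continuously on $N$, with locally uniform decay at both ends. For two values $N$ and $N_1$, Green's identity gives
\[
(\lambda-\lambda_1)\int e^{2s}uu_1\,ds=\int\big(4N^2e^{2Ns}-4N_1^2e^{2N_1s}\big)uu_1\,ds .
\]
Divide by $N-N_1$ and let $N_1\to N$. This gives $M(h)\,d\lambda/dN=4N\big(2M(1)+M'(1)\big)$. Since $4M(1)=h^3\lambda M(h)$, we obtain $d\log\lambda/dN=h^2(2+m(1))$.
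\end{proof}

Put
\[
G(P):=\frac{\arg\Gamma(1+i\sqrt P)}{\sqrt P}=\int_0^1\Psi(s^2P)\,ds .
\]
Then $G+2PG'=\Psi$. From $\Psi'(P)=\sum_{t\ge1}t(t^2+P)^{-2}$ and Stirling's formula,
\begin{equation}\label{PsiG}
0<\Psi',\,G'\lesssim\frac1{1+P},\qquad\Psi,\,G=\tfrac12\log(1+P)+O(1).
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm2}]
Define
\[
\hat P:=\rho^2=h^2(j^2-\nu^2)+\frac{h^3\nu^2}{1-h},\qquad
\hat\delta:=\frac{h(\hat P+\mu^2)}{1+\hat P},\qquad
\hat\theta:=-2hG(\hat P).
\]
We must bound $d:=\theta-\hat\theta=\log(E_k/\widehat E_k)$, and we know that $d(0^+)=0$. By \eqref{Pdelta} and $j>\nu$, both $P$ and $\hat P$ lie on the half line $\{Z:Z\ge h(Z+\mu^2)\}$. In particular $\hat\delta\le1$. On this half line the function
\[
H(Z):=\log(Z+\mu^2)-h\log(1+Z)
\]
is strictly increasing.

\textit{Step 1: two relations for $d$.} We have $h\hat P'=2\hat P+h^3\nu^2/(1-h)^2$. By \eqref{PsiG}, this gives $\hat\theta'=-2\Psi(\hat P)+O(\hat\delta)$. Lemma \ref{HF} and Proposition \ref{prop-m} then yield
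\begin{equation}\label{d1}
d'=-2\big(\Psi(P)-\Psi(\hat P)\big)+O(\delta+\hat\delta).
\end{equation}

Next, \eqref{mrough} gives $\log(\Omega(1)/w)=h\log(1+P)+O(h)$, that is, $\theta=H(P)-\log(h^2j^2)+O(h)$. Also $\hat P+\mu^2=h^2(j^2+\nu^2/\alpha)=h^2j^2e^{O(h)}$, so \eqref{PsiG} gives the same relation between $\hat\theta$ and $\hat P$. Therefore
\begin{equation}\label{d2}
d=H(P)-H(\hat P)+O(h).
\end{equation}

\textit{Step 2: $d=O(h)$.} Choose an absolute $C_1$ such that the error terms in \eqref{d1} and \eqref{d2} are at most $C_1$ and $C_1h$ in modulus. Wherever $d>C_1h$, relation \eqref{d2} forces $P>\hat P$, and then \eqref{d1} gives $(d-C_1h)'\le0$. Since $d-C_1h$ vanishes at $0^+$, it is never positive. In the same way $d\ge-C_1h$. Hence $|H(P)-H(\hat P)|\le2C_1h$.

\textit{Step 3: $P$ is close to $\hat P$.} Let $P_-\le P_+$ be the numbers $P$ and $\hat P$ in increasing order, and put $\xi:=\log\frac{P_++\mu^2}{P_-+\mu^2}\ge0$. Since $h(P_-+\mu^2)\le1+P_-$,
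\[
\frac{1+P_+}{1+P_-}\le1+\frac{e^\xi-1}h\le e^\xi\Big(1+\frac\xi h\Big).
\]
Step 2 now gives $(1-h)\xi/h\le2C_1+\log(1+\xi/h)$, so $\xi\lesssim h$. Thus
\[
|P-\hat P|\lesssim h(P_-+\mu^2)\le1+P_- .
\]
It follows that $1+P\asymp1+\hat P$ and $\delta\asymp\hat\delta$. By \eqref{PsiG}, also $|\Psi(P)-\Psi(\hat P)|\lesssim\hat\delta$.

\textit{Step 4: conclusion.} By \eqref{d1} and Step 3,
\[
|d'|\lesssim\hat\delta\asymp\frac{h^3j^2}{1+\rho^2}\asymp\frac{h^3j^2}{1+h^2(j^2-\nu^2)+h^3\nu^2}.
\]
The last expression increases with $h$. Integrating from $0$ gives the first inequality in \eqref{zeros}. The second follows from $j^2\le N^2\rho^2+\nu^2$ and $N^2\rho^2\ge j^2/\alpha$.
\end{proof}

\begin{remark}
The uniform rate $N^{-2}$ in \eqref{zeros} is attained. For fixed $\alpha$ and $\ell$, the Bohr--Sommerfeld law \cite{DM} states that
\[
E_k^{N/(2\alpha)}\sim2\sqrt\pi\,k\,\frac{\Gamma(\frac32+\frac1{2\alpha})}{\Gamma(1+\frac1{2\alpha})},\qquad k\to\infty .
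\]
With $j_{\nu,k}\sim\pi k$ and Stirling's formula, this gives $\lim_{k\to\infty}\log(E_k/\widehat E_k)=(\frac{\pi^2}{12}-1)N^{-2}+O(N^{-3})$. In particular, \eqref{zeros} does not separate consecutive zeros when $k\gg\alpha^2$.
\end{remark}

\section{The critical angular momentum and proof of Theorem \ref{thm3}}\label{sec5}

\begin{proof}[Proof of Theorem \ref{thm3}]
Let $z$ range over a compact set; all the limits below are uniform in $z$. We have $\kappa^2=-z$, $a\to b$ and $v(y)\to by$. Dominated convergence in the Neumann series of Lemma \ref{right} shows that the Cauchy data of $\phi$ at $0$ converge to those of $\phi_b$. Hence $\phi\to\phi_b$ in $C^1$ on compact intervals. Moreover $|\phi|\lesssim\omega$ for $y\ge0$.

Put $\tilde f:=(\nu/2)^{1/3}f/\mathcal N$. The argument of $J_\nu$ in \eqref{deff} is
\[
\nu e^{hy}\sqrt{1+z/\mu^2}=\nu+\nu^{1/3}\big((b/2)^{1/3}(y+z/b)+o(1)\big).
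\]
By \eqref{transition}, $\tilde f\to f_b:=\Ai(-b^{1/3}y-b^{-2/3}z)$ locally uniformly for complex $y$, so the derivatives converge too. For $y\ge0$, Gronwall's inequality gives $|\tilde f|\lesssim\exp(Ce^{y/2})$.

For $y\le y_1\le0$ we have $\Re q(y)\ge\mu^2(1-e^{2hy_1})-|z|$, and the right side tends to $b|y_1|-|z|$. Since $\Re\sqrt q\ge\sqrt{\Re q}$ when $\Re q\ge0$, we can fix $y_1$ so that Lemma \ref{riccati} applies with $\tau^3=2b$ for all large $\alpha$. Lemma \ref{system} then gives $|\phi\tilde f|\lesssim e^{-y}$ on $(-\infty,y_1]$. The limit now follows from Lemma \ref{jost} by dominated convergence.

Finally, $\mathcal D_b=\lim_{y\to-\infty}\W[\phi_b,f_b]$. Since $4e^{2y}$ is integrable at $-\infty$, the equation of $\phi_b$ has two solutions which are asymptotic there, together with their derivatives, to $f_b$ and to the corresponding function $\operatorname{Bi}$. Their Wronskians with $f_b$ tend to zero and to a nonzero constant, respectively. So $\mathcal D_b(z)=0$ exactly when $\phi_b$ is a multiple of the first solution, that is, when $\phi_b\in L^2(\mathbb R)$.
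\end{proof}

\appendix

\section{Asymptotic computations}\label{appA}

\begin{proof}[Proof of Corollary \ref{cor1}]
We use \eqref{main} with $n=0$. Here $a=O(h)$, and Stirling's formula gives
\[
\mathcal N=\frac{\sqrt{2\pi\nu}}{\Gamma(1+2p)}\Big(\frac2{e\varepsilon}\Big)^\nu(1+O(h)).
\]

In point i) we have $\kappa=i\varrho$, so $A_{00}=\Re\Gamma(1+i\varrho)$ and $\varrho B_{00}=\Im\Gamma(1+i\varrho)$. Moreover $f(0)=\mathcal NJ_\nu(\nu z)$ and $f'(0)=2p\,\mathcal NzJ_\nu'(\nu z)$. The result follows from \eqref{debye}.

In point ii) we have $q=O(N^{-2/3})$ on $[-1,0]$. Also $A_{00}=1+O(\kappa^2)$ and $B_{00}=-\gamma+O(\kappa^2)$. Hence
\[
\Q=f(-\gamma)+O\big(N^{-2/3}(|f(0)|+|f'(0)|)\big).
\]
By \eqref{transition} and Cauchy's estimate, $|f(0)|+|f'(0)|\lesssim|\mathcal N|\nu^{-1/3}$. It remains to apply \eqref{transition} to $f(-\gamma)=\mathcal NJ_\nu\big(\nu+(2p)^{2/3}\eta\,\nu^{1/3}\big)$.
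\end{proof}

\begin{proof}[Proof of Corollary \ref{cor2}]
Point i) follows from \eqref{zeros} and $G(P)=-\gamma+\frac13\zeta(3)P+O(P^2)$.

By \eqref{zeros} and \eqref{PsiG}, for all values of the parameters,
\begin{equation}\label{rough}
\log(E_k/j^2)=-h\log\big(N^2(1+\rho^2)\big)+O(h),\qquad j^2/\alpha\le N^2\rho^2\le j^2 .
\end{equation}
This proves ii).

By \eqref{besselzeros}, the limit in iii) holds if and only if $\nu^{2/3}\log(E_k/j^2)\to0$. By \eqref{rough}, this forces $\nu^{2/3}h\log N\to0$. Conversely, the latter condition implies $\log(N^2(1+\rho^2))\asymp\log N$, so it is also sufficient.

In iv), \eqref{rough} gives $x_*\sqrt{E_k}=j_{\nu,k}+O(1)$ whenever $j_{\nu,k}=O(N)$. Both sequences increase, so by \eqref{besselzeros} the number of zeros is $\frac\nu\pi\Phi(x_*\varepsilon)+O(1)$. Now use $x_*=1+h\log N+O(h)$ and $\varepsilon\Phi'(\varepsilon)=\sqrt{\varepsilon^2-1}$.
\end{proof}

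\section{Special functions}\label{appB}

The following facts are in \cite[Chapter 10]{DLMF}, or follow at once from the formulas there.

\subsection{Bessel functions}
For $\nu\ge0$ we have $j_{\nu,0}>\nu$ and
\begin{equation}\label{product}
J_\nu(z)=\frac{(z/2)^\nu}{\Gamma(1+\nu)}\prod_{k\ge0}\Big(1-\frac{z^2}{j_{\nu,k}^2}\Big).
\end{equation}
Let $\nu\to+\infty$. Locally uniformly for $z>1$, with $\xi:=\nu\Phi(z)-\frac\pi4$,
\begin{equation}\label{debye}
\begin{aligned}
J_\nu(\nu z)&=\sqrt{2/(\pi\nu)}\,(z^2-1)^{-1/4}\big(\cos\xi+O(\nu^{-1})\big),\\
zJ'_\nu(\nu z)&=-\sqrt{2/(\pi\nu)}\,(z^2-1)^{1/4}\big(\sin\xi+O(\nu^{-1})\big).
\end{aligned}
\end{equation}
Locally uniformly for $t\in\mathbb C$,
\begin{equation}\label{transition}
J_\nu(\nu+t\nu^{1/3})=(2/\nu)^{1/3}\big(\Ai(-2^{1/3}t)+O(\nu^{-2/3})\big).
\end{equation}
For fixed $k$, and locally uniformly for $z>1$, respectively,
\begin{equation}\label{besselzeros}
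\begin{gathered}
j_{\nu,k}=\nu+2^{-1/3}\mathsf a_k\nu^{1/3}+O(\nu^{-1/3}),\\
\#\{k:j_{\nu,k}\le\nu z\}=\frac\nu\pi\Phi(z)+O(1).
\end{gathered}
\end{equation}

\subsection{Modified Bessel functions}
For bounded $\kappa$ and $z\ge2$,
\begin{equation}\label{Kbounds}
|K_\kappa(z)|+|K'_\kappa(z)|\lesssim z^{-1/2}e^{-z},\qquad|I_\kappa(z)|+|I'_\kappa(z)|\lesssim z^{-1/2}e^{z},
\end{equation}
and $K_\kappa(z)\sim\sqrt{\pi/(2z)}\,e^{-z}$ as $z\to+\infty$. For $z>0$ and $\Re\kappa>0$,
\begin{equation}\label{Ksmall}
|K_\kappa(z)|\le K_{\Re\kappa}(z)\le\tfrac12\Gamma(\Re\kappa)(z/2)^{-\Re\kappa}.
\end{equation}
Finally,
\begin{equation}\label{Kint}
\begin{gathered}
K_\kappa(ze^{i\pi})+K_\kappa(ze^{-i\pi})=2\cos(\pi\kappa)K_\kappa(z),\\
\int_{\mathbb R}4e^{(2+\kappa)y}K_\kappa(2e^y)\,dy=\Gamma(1+\kappa),\qquad\Re\kappa>-1 .
\end{gathered}
\end{equation}

\end{document}
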